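\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
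\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\numberwithin{equation}{section}

\begin{document}

\title{Integrability of Open Spin Chains on All Symplectic Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hamiltonians defined by the classical reflection equation are superintegrable on every symplectic leaf. This holds for semisimple groups with any Belavin--Drinfeld structure, and for loop groups with Yang's, a trigonometric, or an elliptic $r$-matrix. It proves the superintegrability conjectures of Reshetikhin and Schrader. We also show that any failure of Liouville integrability comes from the infinite value of the spectral parameter. As a result, open spin chains of arbitrary length and spins are Liouville integrable in the elliptic case, and in every Lie type for quasi-split trigonometric boundaries. For rational chains with semisimple monodromy at infinity, the only obstruction is the common symmetry of the two boundaries.
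\end{abstract}

\maketitle

\section*{Introduction}

A classical $r$-matrix makes the spectral invariants of a Lax matrix Poisson commute \cite{STS}. Sklyanin \cite{Sk} extended this to chains with two boundaries, each described by a solution of the reflection equation. Schrader \cite{Sch1} identified the resulting Hamiltonians with functions on double cosets $K_1\backslash G/K_2$ of a Poisson Lie group by two symmetric subgroups. These constructions give commutativity. They do not say how many Hamiltonians are independent on a given symplectic leaf, or whether there are further integrals of motion.

\begin{defn}
Consider a Poisson commutative family of functions on a symplectic manifold $S$ of dimension $2n$, and let $k$ be the number of independent functions in it. The \emph{defect} of the family is $\delta(S)=2n-2k$. The family is \emph{Liouville integrable} if $\delta(S)=0$. It is \emph{superintegrable}, or degenerately integrable \cite{N}, if it has $2n-k$ independent first integrals on a dense open subset.
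\end{defn}

Such integrals always exist locally, so their global nature is the point. Ours are rational functions, with one exception. When the continuous Belavin--Drinfeld parameter makes the dual group non-algebraic, we also use linear combinations of logarithms of rational functions.

Reshetikhin \cite{R} proved superintegrability for class functions on a simple group with the standard Poisson structure. Reshetikhin and Schrader \cite{RS} proved it for the symmetric space of the Cartan involution. They conjectured that it holds on generic leaves in three further situations: for loop groups, for spin chains with reflecting boundaries, and for Belavin--Drinfeld structures on groups and symmetric spaces. In the last situation they expected Liouville integrability only on special leaves.

For closed chains, Liouville integrability is known in the elliptic case under assumptions on the singularities \cite{HM}, in the rational case with a regular twist \cite{EP}, and on certain affine double Bruhat cells \cite{GK,FM,W}. Less is known for open chains. Schrader \cite{Sch2} treated the $SL_2$ XXZ chain with a diagonal boundary and generic parameters. Nazarov and Olshanski \cite{NO} constructed maximal commutative subalgebras in the orthogonal and symplectic twisted Yangians, for regular boundary matrices. We know of no earlier result on open chains that covers all Lie types or all leaves.

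Our results hold on \emph{every} symplectic leaf. The chain may have any length, any spins and coinciding inhomogeneities, and its spectral curve may be reducible or non-reduced.

\begin{enumerate}
\item The reflection Hamiltonians are always superintegrable (Theorem \ref{super}). With Corollary \ref{closed}, this proves the superintegrability statements of all three conjectures.
\item The defect is the dimension of an explicit vector space attached to the infinite value of the spectral parameter (Theorem \ref{local}).
\item Elliptic open chains are Liouville integrable. So are trigonometric open chains of any Lie type with quasi-split boundaries. For a rational chain with semisimple monodromy at infinity, the defect is the dimension of the coadjoint orbit of the total spin under the common symmetry of the boundaries (Theorem \ref{liouville}).
\end{enumerate}

We do not count Hamiltonians. We write the symplectic form on their level sets as a sum of residues, and show that the residue at each finite point vanishes. The local terms are the spaces that Wall \cite{Wa} attached to three Lagrangian subspaces, and the decomposition is an infinitesimal analogue of Ng\^o's product formula \cite{Ng}. The vanishing adapts the proofs that the Steinberg variety and the global nilpotent cone are isotropic \cite{CG,La,Gi}. The additional integrals are invariants of the dual group, as in \cite{R,RS}.

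Sections \ref{S1} and \ref{S2} describe the Poisson structures. Section \ref{S3} decomposes the defect into local terms, and Section \ref{S4} proves superintegrability. Section \ref{S5} evaluates the defect of open chains. In Section \ref{S6} we deduce the corresponding statements for class functions.

\section{Classical $r$-matrices and Lagrangian splittings}\label{S1}

\subsection{Loop algebras}
Let $X$ be a smooth complex projective curve with function field $F$. Let $\omega$ be a rational $1$-form, $X^\circ$ the complement of its poles, and $\iota$ an involution of $X$ with $\iota^*\omega=-\omega$. We use three cases:
\[
\begin{array}{llll}
\text{(R)} & X^\circ=\C, & \omega=dz, & \iota(z)=-z;\\
\text{(T)} & X^\circ=\C^\times, & \omega=dz/z, & \iota(z)=1/z;\\
\text{(E)} & X^\circ=X \text{ elliptic},\quad & \omega=dz, & \iota(z)=-z.
\end{array}
\]
A \emph{place} is an orbit of $\iota$ in $X$. The poles of $\omega$, if there are any, form one place, denoted by $\infty$. The other places are called finite. Let $\cO_p\subset F_p$ be the completed local ring at $p$ and its fraction field. Let $\bA$ be the ring of adeles, and put $\Res f=\sum_p\Res_pf_p\omega$ for $f\in\bA$.

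Let $\LL$ be a semisimple Lie algebra over $F$, with Killing form $\kappa(a,b)=\tr(\ad a\ad b)$. The Lie algebra $\fd=\LL\otimes_F\bA$ has the nondegenerate invariant form
\[
\la a,b\ra=\Res\kappa(a,b),
\]
and $\LL\subset\fd$ is isotropic. A subscript $p$ or $P$ denotes the component at a point or a place.

An $r$-matrix is encoded by an isotropic subalgebra $\fw$ with $\fd=\LL\oplus\fw$. We write $a=a_++a_-$ with $a_+\in\LL$ and $a_-\in\fw$. Then $r$ is the tensor representing the skew operator $a\mapsto\frac12(a_+-a_-)$. We assume that
\[
\fw=\fw_\infty\times\prod_{p\in X^\circ}\Lambda_p .
\]
Here $\Lambda$ is a vector bundle of Lie algebras on $X$ with generic fibre $\LL$, the $\Lambda_p$ are its completed stalks, and $\fw_\infty$ is open in $\Lambda_\infty$. We also assume that there are connected pro-algebraic groups $W'\subset W''$ of automorphisms of $\Lambda_\infty$ such that
\begin{equation}\label{hull}
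W'\text{ is normal in }W'',\quad W''/W'\text{ is a torus},\quad \Lie W'\subset\fw_\infty\subset\Lie W''.
\end{equation}
We call $\fw$ \emph{algebraic} if one can take $W'=W''$.

These assumptions hold in the following examples \cite{BD,AM}.
\begin{itemize}
\item[(R)] For Yang's $r$-matrix, $\LL=\g\otimes F$ with $\g$ semisimple, $\Lambda$ is trivial, and $\fw_\infty=z^{-1}\g[[z^{-1}]]$. In case (R) we always mean this example.
\item[(T)] Here $\LL$ is a possibly twisted algebra of rational loops. Let $\fb_+$ and $\fb_-$ be opposite Iwahori subalgebras in its completions at $z=0$ and $z=\infty$, with common Cartan subalgebra $\h$. For the \emph{standard} $r$-matrix, $\fw_\infty$ consists of the pairs in $\fb_+\times\fb_-$ with opposite $\h$-components. For a general trigonometric $r$-matrix, $\fw_\infty$ lies in a product of two parahoric subalgebras and contains their nilradicals. Its image in the Levi factors is the sum of the graph of an isomorphism of the derived algebras and a subspace of the centers. This gives \eqref{hull}.
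\item[(E)] For Belavin's $r$-matrix, $\Lambda$ is the bundle of traceless endomorphisms of a stable bundle of coprime rank and degree. There is no place $\infty$.
\end{itemize}

\subsection{Finite dimensional algebras}
The same notation covers a fourth case.
\begin{itemize}
\item[(F)] Put $F=\C$ and $\bA=\C\times\C$. Let $\iota$ exchange the factors, and put $\Res(f,f')=f-f'$. Then $\LL=\g$ is the diagonal in $\fd=\g\oplus\g$. Let $\fw$ be the dual of any Belavin--Drinfeld Lie bialgebra structure on $\g$.
\end{itemize}
There is a single place $\infty$, with $\Lambda_\infty=\fd$. Condition \eqref{hull} holds as in case (T), with parabolic subalgebras in place of parahoric ones.

\section{Poisson structure on the space of involutions}\label{S2}

Let $Y$ be the set of involutive automorphisms $\sigma$ of the complex Lie algebra $\LL$ such that $\sigma(fa)=\iota(f)\sigma(a)$ for $f\in F$. A typical element is
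\[
(\sigma a)(z)=\Ad_{K(z)}\theta(a(\iota z)),
\]
where $\theta\in\Aut\g$ and $K(z)$ is a rational $K$-matrix. In case (F), $Y$ is the variety of involutions of $\g$. Each $\sigma$ extends to $\fd$ and satisfies $\la\sigma a,\sigma b\ra=-\la a,b\ra$. So its fixed subalgebra $\fl_\sigma\subset\fd$ is Lagrangian.

Tangent vectors to $Y$ at $\sigma$ have the form $u\cdot\sigma=[\ad u,\sigma]$ with $u\in\LL$, and such a vector vanishes exactly when $u\in\fl_\sigma$. An element $\xi\in\fl_\sigma$ defines the covector $u\cdot\sigma\mapsto\la\xi,u\ra$. The Poisson tensor of $Y$ is the image of $r$ under the action of $\LL$:
\begin{equation}\label{pi}
\xi\longmapsto\xi_+\cdot\sigma=-\xi_-\cdot\sigma .
\end{equation}
This is the bracket of the classical reflection equation algebra \cite{Sk,Sch1}. For its description by Lagrangian splittings see \cite{LY}.

For an $\iota$-invariant effective divisor $\Delta$, the involutions with $\sigma\Lambda\subset\Lambda(\Delta)$ form an affine scheme of finite type. The second expression in \eqref{pi} shows that it is Poisson. So $Y$ is a union of finite dimensional symplectic leaves. The tangent space to the leaf through $\sigma$ is
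\begin{equation}\label{leaf}
\{u\cdot\sigma:\ u\in\LL\cap(\fw+\fl_\sigma)\}.
\end{equation}

The tensor \eqref{pi} vanishes at $\sigma$ exactly when $\sigma$ solves the classical reflection equation
\[
(\sigma\otimes\sigma)r+r=(\sigma\otimes1+1\otimes\sigma)r .
\]
Suppose it does. Let $G$ be a connected group, or a loop group, with Lie algebra $\LL$ and Poisson tensor $r^R-r^L$, and let $K=G^\sigma$. Then $gK\mapsto g\sigma g^{-1}$ is, up to normalization, a Poisson local isomorphism from $G/K$ to $Y$. Polynomial loops correspond to involutions without poles in $X^\circ$, and these form a union of leaves.

Our phase space is $Y\times Y$, with the sign of the Poisson tensor reversed on the first factor. We write its points as $x=(\sigma_1,\sigma_2)$ and put $\fl_i=\fl_{\sigma_i}$. From now on $S=S_1\times S_2$ is an arbitrary symplectic leaf. The systems of \cite{Sch1,RS} are those in which $S_1$ is a point, but we never need the reflection equation.

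Let $v=(u_1\cdot\sigma_1,u_2\cdot\sigma_2)$ and $v'=(u'_1\cdot\sigma_1,u'_2\cdot\sigma_2)$ be tangent to $S$. Write $u_i=w_i+l_i$ with $w_i\in\fw$ and $l_i\in\fl_i$. Then $(l_i)_+=u_i$, so the symplectic form of $S$ is
\begin{equation}\label{form}
\Omega(v,v')=\la l_2,u_2'\ra-\la l_1,u_1'\ra .
\end{equation}
For $u\in\fd$ we write $u\cdot x=(u\cdot\sigma_1,u\cdot\sigma_2)$.

\section{Reflection Hamiltonians and the defect}\label{S3}

\subsection{The Hamiltonians}
The \emph{reflection monodromy matrix} is
\[
T=\sigma_1\sigma_2\in\Aut_F\LL .
\]
At the point $(\sigma_1,g\sigma_2g^{-1})$, where $g(z)$ is a product of Lax matrices, it is Sklyanin's double-row monodromy matrix in the adjoint representation. The \emph{reflection Hamiltonians} are the functions $\Res(f\tr T^m)$, with $f\in\bA$ and $m\ge1$.

\begin{lem}\label{orbit}
Let $v=(u_1\cdot\sigma_1,u_2\cdot\sigma_2)$ with $u_i\in\LL$, and put $y=u_2-u_1$. The following are equivalent:
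\begin{enumerate}
\item[(a)] $v\in\LL\cdot x$;
\item[(b)] $\la\xi,y\ra=0$ for all $\xi\in\fl_1\cap\fl_2$;
\item[(c)] the derivative of $T$ along $v$ equals $[U,T]$ for some $U\in\End_F\LL$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (a) says that $y\in\LL^{\sigma_1}+\LL^{\sigma_2}$, and it clearly implies (b) and (c). Put $\fc=\ker(1-T)$. Its orthogonal complement for $\kappa$ is $(1-T)\LL$. We show that each of (b) and (c) implies
\begin{equation}\label{d}
(1-\sigma_1)y\in(1-T)\LL .
\end{equation}
For $c\in\fc\otimes\bA$, the element $\xi=(1+\sigma_1)c$ lies in $\fl_1\cap\fl_2$, and $\la\xi,y\ra=\la c,(1-\sigma_1)y\ra$. So (b) implies \eqref{d}. The derivative of $T$ along $v$ is $(\ad b)T$, where
\[
b=(1-T)(u_1+y)-(1-\sigma_1)y .
\]
If (c) holds, then $\kappa(b,c)=\tr((U-TUT^{-1})\ad c)=0$ for all $c\in\fc$. This also gives \eqref{d}.

Finally, suppose $(1-\sigma_1)y=(1-T)a$. Applying $\sigma_1$ gives $(\sigma_1-1)y=(1+\sigma_1)a-(1+\sigma_2)a$. Hence $2y=(1+\sigma_1)y-(\sigma_1-1)y$ lies in $\LL^{\sigma_1}+\LL^{\sigma_2}$.
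\end{proof}

\subsection{Generic points}
Let $M$ be the Zariski closure of $S$. It is an irreducible variety. Choose a countable algebraically closed field $\C_0\subset\C$ over which $M$, a divisor bounding the poles on $M$, and all the data of Section \ref{S1} are defined. We call $x\in S$ \emph{generic} if it lies in no proper closed subvariety of $M$ defined over $\C_0$. By the Baire theorem, generic points are dense in $S$, and they remain dense after removing countably many further proper subvarieties of $M$.

At a generic point, evaluation embeds the function field $\C_0(M)$ in $\C$. A tangent vector $v\in T_xM$ is then a derivation $\C_0(M)\to\C$. We extend it to a derivation $\partial$ of the field $\C$ which kills $\C_0$. This derivation acts on $F$, on $\LL$ and on their completions. It commutes with $\iota$ and preserves each $\cO_p$ and $\Lambda_p$. By construction, $[\partial,\sigma_i]$ is the derivative of $\sigma_i$ along $v$.

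A \emph{connection over $\partial$} on a vector space is an additive map $\nabla$ with $\nabla(fa)=\partial(f)a+f\nabla a$. Two connections over $\partial$ differ by a linear operator, and each basis is killed by exactly one connection.

\begin{lem}\label{const}
Let $Z$ be a linear operator on a finite dimensional space over a field of characteristic zero with a derivation $\partial$. Then $Z$ commutes with a connection over $\partial$ if and only if $\partial$ kills the characteristic polynomial of $Z$. In this case $\partial$ kills the rational canonical form of $Z$.
\end{lem}

\begin{proof}
If $Z$ commutes with a connection, then in any basis $\partial Z$ is a commutator $[U,Z]$, so $\partial\tr Z^m=0$ for all $m$. Conversely, suppose $\partial$ kills the characteristic polynomial. The coefficients of its monic divisors are algebraic over $\ker\partial$, so $\partial$ kills them. Hence $\partial$ kills the rational canonical form, and the connection which kills the corresponding basis commutes with $Z$.
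\end{proof}

Let $N_x\subset T_xS$ be the common kernel of the differentials of the Hamiltonians. Its symplectic orthogonal $D_x$ is the span of their Hamiltonian vector fields.

\begin{prop}\label{flows}
At a generic point,
\[
N_x=T_xS\cap\LL\cdot x,\qquad D_x=\{\xi_+\cdot x:\ \xi\in\fl_1\cap\fl_2\}\subset N_x .
\]
In particular the Hamiltonians commute, and $\delta(S)=\dim N_x/D_x$.
\end{prop}

\begin{proof}
The Hamiltonians are constant along $\LL\cdot x$. Conversely, if $v\in N_x$, then $\partial$ kills every $\tr T^m$. By Lemma \ref{const}, $T$ commutes with a connection $\partial-U$, so Lemma \ref{orbit} gives $v\in\LL\cdot x$. For $\xi\in\fl_1\cap\fl_2$, formula \eqref{form} gives $\Omega(\xi_+\cdot x,v')=\la\xi,u_2'-u_1'\ra$. By Lemma \ref{orbit}(b), $N_x$ is the orthogonal of the space of vectors $\xi_+\cdot x$.
\end{proof}

The proposition shows that any function invariant under simultaneous conjugation of $\sigma_1$ and $\sigma_2$ is functionally dependent on our Hamiltonians on $S$. Thus nothing changes if we add the transfer matrices of all other representations, or all functions on $K_1\backslash G/K_2$.

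\subsection{Local decomposition}
For each place $P$ put
\begin{equation}\label{wall}
E_P(x)=\frac{\fw_P\cap(\fl_{1,P}+\fl_{2,P})}{\fw_P\cap\fl_{1,P}+\fw_P\cap\fl_{2,P}},
\qquad \Omega_P(l_2-l_1,\,l_2'-l_1')=\la l_2,l_1'\ra .
\end{equation}
The form $\Omega_P$ is well defined and skew, because the three subspaces are isotropic.

\begin{prop}\label{sum}
At a generic point, $(N_x/D_x,\Omega)$ is the orthogonal direct sum of the spaces $(E_P(x),\Omega_P)$. In particular, each $\Omega_P$ is nondegenerate.
\end{prop}

\begin{proof}
By Proposition \ref{flows} and \eqref{leaf}, a vector in $N_x$ has the form
\begin{equation}\label{dec}
v=u\cdot x,\qquad u\in\LL,\qquad u=w_1+l_1=w_2+l_2,\qquad w_i\in\fw,\ l_i\in\fl_i .
\end{equation}
Send $v$ to the class of $l_2-l_1=w_1-w_2$ in $\prod_PE_P(x)$. This class does not depend on the choices. It vanishes exactly when one can choose $l_1=l_2$. Since $u=(l_1)_+$, this means that $v\in D_x$.

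Conversely, given $l_i\in\fl_i$ with $l_2-l_1\in\fw$, the element $u=(l_1)_+=(l_2)_+$ satisfies \eqref{dec}. So the image contains $\bigoplus_PE_P(x)$. As $N_x$ is finite dimensional, the sum equals the product. Finally, \eqref{form} gives
\[
\Omega(v,v')=\la l_2-l_1,\,w_1'+l_1'\ra=\la l_2,l_1'\ra .\qedhere
\]
\end{proof}

We rewrite $\Omega_P$ in terms of $T$. Since $\sigma_1l_1=l_1$ and $\sigma_1l_2'=Tl_2'$, we have $\la l_1,l_2'\ra_P=-\la l_1,Tl_2'\ra_P$. Also $\la l_2,l_1'\ra_P=-\la l_1,l_2'\ra_P$. Therefore
\begin{equation}\label{res}
-2\,\Omega_P(v,v')=\la l_1,(1-T)l_2'\ra_P=\sum_{p\in P}\Res_p\tr\bigl(A(B'-TB'T^{-1})\bigr)\omega,
\end{equation}
where $A=\ad l_1$ and $B'=\ad l_2'$.

\section{Degenerate integrability}\label{S4}

\subsection{Residues at finite points}
In this subsection we exclude case (F). Fix a generic $x$ and two vectors $v,v'\in N_x$, written as in \eqref{dec}. Let $\partial,\partial'$ be the corresponding derivations, and let $k_0\subset\C$ be the field of their common constants. It is algebraically closed, and the characteristic polynomial of $T$ has coefficients in $k_0(X)$. The connections
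\[
\nabla=\partial-\ad u,\qquad\nabla'=\partial'-\ad u'
\]
commute with $\sigma_1$, $\sigma_2$ and $T$.

Fix $p\in X$ and put $V=\LL_p$. For $A,B\in\End V$ we write
\[
(A,B)=\Res_p\tr(AB)\,\omega,\qquad B^T=TBT^{-1}.
\]

Suppose first that $p\in X(k_0)$, and choose a local parameter $t\in k_0(X)$. Then $\partial$ and $\partial'$ act on $F_p=\C((t))$ coefficientwise. A \emph{chain} $\cC$ is a nonempty set of $\cO_p$-lattices in $V$ which is totally ordered by inclusion and stable under $t^{\pm1}$. Let $\End\cC$ be the algebra of operators preserving all its members. Let $\Rad\cC$ be the ideal of those which act by zero on its successive quotients. Traces of elements of $\End\cC$ lie in $\cO_p$, and traces of elements of $\Rad\cC$ lie in $t\cO_p$.

By the Bruhat decomposition of $GL_n(\C((t)))$, any two chains have a common adapted basis $e_i$: each of their members is spanned by vectors $t^{n_i}e_i$. The connection which kills this basis preserves both chains. Thus:
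\begin{equation}\label{two}
\text{for any two chains there is $A\in\End V$ such that $\nabla+A$ preserves both.}
\end{equation}

\begin{lem}\label{fixed}
Let $p\in X^\circ(k_0)$, and let $\cC,\cC^*$ be chains. Suppose that $\nabla+A$ preserves $\cC$ and $\cC^*$, and that $\nabla'+B'$ preserves $\cC$ and $T^{-1}\cC^*$. Then $(A,B'-B'^T)=0$.
\end{lem}

\begin{proof}
By \eqref{two}, choose $A'$ such that $\nabla'+A'$ preserves $\cC$ and $\cC^*$. Choose $B$ such that $\nabla+B$ preserves $\cC$ and $T^{-1}\cC^*$. Since $T$ commutes with both connections,
\[
A-B,\ A'-B'\in\End\cC,\qquad A-B^T,\ A'-B'^T\in\End\cC^* .
\]
The form $\omega$ is regular at $p$, so $\End\cC$ and $\End\cC^*$ are isotropic.

We claim that $I=(A,B'-B'^T)$ depends only on the two chains. We may change $A$ by an element $m\in\End\cC\cap\End\cC^*$, and then $I$ changes by
\[
(m,B'-A')+(m,A'-B'^T)=0 .
\]
We may change $B'$ by an element $m\in\End\cC$ with $m^T\in\End\cC^*$, and then $I$ changes by
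\[
(A,m)-(A,m^T)=(A-B,m)-(A-B^T,m^T)=0 .
\]
This proves the claim.

It follows that $I$ does not change when either chain is replaced by a subchain, since the same $A$ and $B'$ can be used. Any two lattices $L\supset L'$ are joined by the sequence $L'+t^jL$, $j\ge0$, in which consecutive terms belong to a common chain. Hence $I$ does not depend on the chains at all.

The number $I$ is also unchanged if we add to $\nabla$ an operator commuting with $T$ and subtract it from $A$. The same holds for $\nabla'$ and $B'$. By Lemma \ref{const} we may therefore assume that $\nabla$ and $\nabla'$ both kill a basis in which $T$ has its rational canonical form. Let both chains be generated by the lattice which this basis spans. Then we can take $A=B'=0$, so $I=0$.
\end{proof}

A point $p\notin X(k_0)$ should be thought of as moving along the level set of the Hamiltonians. It needs a separate argument.

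\begin{lem}\label{moving}
Let $p\in X^\circ\setminus X(k_0)$. Suppose that $T$, $\nabla+A$ and $\nabla'+B'$ preserve a lattice $L\subset V$. Then $(A,B'-B'^T)=0$.
\end{lem}

\begin{proof}
The operators $B'-B'^T$ and $A-T^{-1}AT$ lie in the isotropic subspace $\End L$. So the pairing does not change if we add elements of $\End L$ to $A$ or $B'$.

The splitting field of the characteristic polynomial of $T$ defines a covering of $X$ which is branched only over points of $X(k_0)$. So the eigenvalues $\lambda_1,\lambda_2,\dots$ of $T$, listed with multiplicity, lie in $F_p$. They are killed by $\partial$ and $\partial'$. The flag of subspaces
\[
V_j=\ker(T-\lambda_1)\cdots(T-\lambda_j)
\]
is therefore preserved by $\nabla$ and $\nabla'$, and $T$ acts by scalars on its quotients.

Choose a basis of $L$ adapted to this flag. The connections which kill it preserve $L$, so we may assume that they are $\nabla+A$ and $\nabla'+B'$. Then $A$ and $B'$ preserve the flag, and $B'-B'^T$ acts by zero on its quotients. Hence $\tr(A(B'-B'^T))=0$.
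\end{proof}

\begin{thm}\label{local}
Let $x$ be a generic point of any symplectic leaf $S$. Then $E_P(x)=0$ for every finite place $P$. Consequently
\[
\delta(S)=\dim E_\infty(x),
\]
where the right hand side is zero in case \textup{(E)}.
\end{thm}

\begin{proof}
In case (F) there are no finite places. In the other cases, by Proposition \ref{sum} it suffices to show that each residue in \eqref{res} vanishes for $p\in X^\circ$.

The connection $\nabla+\ad l_1=\partial-\ad w_1$ commutes with $\sigma_1$ and preserves $\Lambda_p$ and $\Lambda_{\iota p}$. So on $V$ it preserves the lattices
\[
L=\Lambda_p,\qquad L^*=\sigma_1\Lambda_{\iota p}.
\]
In the same way, $\nabla'+\ad l_2'$ preserves $L$ and $\sigma_2\Lambda_{\iota p}=T^{-1}L^*$. If $p\in X(k_0)$, apply Lemma \ref{fixed} to the chains generated by $L$ and $L^*$. Otherwise neither $p$ nor $\iota p$ is a pole of $\sigma_1$ or $\sigma_2$, since all poles are defined over $\C_0$. Then $TL=L$, and Lemma \ref{moving} applies.
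\end{proof}

\subsection{First integrals}

\begin{thm}\label{super}
In each of the cases \textup{(R)}, \textup{(T)}, \textup{(E)}, \textup{(F)}, the reflection Hamiltonians are superintegrable on every symplectic leaf $S$. A complete set of first integrals can be chosen among the Hamiltonians and the functions $\sum_jc_j\log\varphi_j$, where $c_j\in\C$ and the $\varphi_j$ are rational functions of finitely many Laurent coefficients of $x$ at infinity. If $\fw$ is algebraic, it can be chosen to consist of rational functions.
\end{thm}

\begin{proof}
In case (E) we have $N_x=D_x$, so the Hamiltonians suffice. In the other cases, let $t$ denote a local parameter at each point of $\infty$. The components of $x\in M$ at infinity are semilinear maps $\Lambda_\infty\to t^{-m}\Lambda_\infty$, with $m$ fixed. Taking them modulo $t^n\Lambda_\infty$ gives a morphism $j_n$ from $M$ to a finite dimensional representation of $W''$. In case (F) no truncation is needed.

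Let $M_n$ be the closure of $W''j_n(M)$. It is irreducible. By Rosenlicht's theorem, the differentials of the rational $W'$-invariants span the conormal spaces to the generic $W'$-orbits in $M_n$ \cite[\S2]{PV}. The torus $W''/W'$ acts birationally on a model of the field of these invariants. So this field is generated by finitely many $W''$-semi-invariants $\varphi_j$, with characters $\chi_j$. Consider the functions
\begin{equation}\label{J}
J=\sum_jc_j\log\varphi_j,\qquad\text{where }\sum_jc_j\,d\chi_j\text{ vanishes on }\fw_\infty .
\end{equation}
By \eqref{hull}, their differentials span the annihilator of $\fw_\infty\cdot y$ for all $y$ in a dense $W''$-stable open subset of $M_n$. This subset meets $j_n(M)$, because it is $W''$-stable. If $W'=W''$, we use the $\varphi_j$ themselves.

Take a generic $x\in S$ whose images lie in these open subsets for all $n$. By Proposition \ref{flows}, vectors in $D_x$ have the form $-\xi_-\cdot x$ with $\xi_-\in\fw$, so they kill every $J\circ j_n$. Such points $x$ are dense, so these functions are first integrals.

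Conversely, let $v=u\cdot x\in N_x$ kill all of them. For each $n$, the elements $w\in\fw_\infty$ with $w\cdot j_n(x)=dj_n(v)$ form a nonempty closed affine subspace. These subspaces decrease with $n$, and $\fw_\infty$ is linearly compact. So they have a common element $w$, and $u-w\in\fl_{1,\infty}\cap\fl_{2,\infty}$. The class of $v$ in $E_\infty(x)$ is therefore zero, and Theorem \ref{local} gives $v\in D_x$.

Thus the differentials of the Hamiltonians and of the functions $J\circ j_n$ have common kernel $D_x$ in $T_xS$. We can select $\dim S-\dim D_x$ independent ones.
\end{proof}

\begin{remark}
The bracket of two of these integrals is a rational first integral. So, together with all rational first integrals, they generate a Poisson algebra of rank $2n-k$. Its center contains the Hamiltonians and has rank $k$. This is the form in which superintegrability is defined in \cite{RS}.
\end{remark}

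\section{Liouville integrability of open chains}\label{S5}

\subsection{Residues at a simple pole}
We keep the notation of Section \ref{S4}, with $p\in X(k_0)$. In the next lemma the pairing is $(A,B)=\Res_p\tr(AB)\,dt/t$. For this pairing $\End\cC$ is no longer isotropic, but it is orthogonal to $\Rad\cC$.

\begin{lem}\label{pole}
Let $Z\in\End\cC$ commute with $\nabla$ and $\nabla'$, and let $Q\in\cO_p[Z]$. Suppose that $\nabla+U$ and $\nabla'+U'$ preserve $\cC$, and that $[U,Z]\in\Rad\cC$. Then $(U,[U',Z]Q)=0$.
\end{lem}

\begin{proof}
Put $\phi(A)=[A,Z]Q$ and $\phi^*(A)=Q[Z,A]$, so that $(A,\phi(B))=(\phi^*(A),B)$. The characteristic polynomial of $Z$ has coefficients in $k_0[[t]]$. So the eigenvalues $\lambda_i$ of $Z$ on the quotients of $\cC$ lie in $k_0$.

By Lemma \ref{const}, on each of these quotients $Z$ commutes with a connection over $\partial'$. After adding an element of $\End\cC$ to $U'$, we may therefore assume that $[U',Z]\in\Rad\cC$. This does not change $(U,\phi(U'))$, because $\phi^*(U)\in\Rad\cC$.

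Now $\nabla+U$ and $\nabla'+U'$ commute with $Z$ on the quotients of $\cC$. Refine $\cC$ by the kernels of the operators $(Z-\lambda_1)\cdots(Z-\lambda_j)$ on these quotients. The refined chain satisfies the same hypotheses, and $Z$ acts on its quotients by scalars. So we may assume that $\phi$ and $\phi^*$ map $\End\cC$ to $\Rad\cC$.

Nothing changes if we add to $\nabla$ an operator commuting with $Z$ and subtract it from $U$, and likewise for $\nabla'$ and $U'$. So we may assume that both connections kill a basis in which $Z$ has its rational canonical form. The entries of this form lie in $k_0[[t]]$. Take the chain generated by the lattice spanned by this basis, and refine it as above. We obtain a chain $\cC_0$ which is preserved by $\nabla$ and $\nabla'$, and such that $\phi$ maps $\End\cC_0$ to $\Rad\cC_0$.

Applying \eqref{two} to $\cC$ and $\cC_0$, we can write
\[
U=A+B,\qquad U'=A'+B',\qquad A,A'\in\End\cC_0,\quad B,B'\in\End\cC .
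\]
Since $\phi(U')\in\Rad\cC$, we have $(B,\phi(U'))=0$. Hence
\[
(U,\phi(U'))=(A,\phi(A'))+(\phi^*(U)-\phi^*(B),\,B').
\]
The first term pairs $\End\cC_0$ with $\Rad\cC_0$, and the second pairs $\Rad\cC$ with $\End\cC$. Both vanish.
\end{proof}

\subsection{Reduction to the leading terms}
We define a subalgebra $\fq\subset\fd_\infty$, which we include among the data defined over $\C_0$.
\begin{itemize}
\item In case (R), put $t=1/z$ and $\fq=\g[[t]]$. Then $\fq^\perp=t^2\g[[t]]$.
\item In case (T), let $\fq$ be any product of parahoric subalgebras, at $z=0$ and $z=\infty$, which contains $\fw_\infty$. Then $\fq^\perp$ is its nilradical.
\end{itemize}
In both cases $\fq^\perp\subset\fw_\infty\subset\fq$.

Suppose that $\sigma_1$ and $\sigma_2$ preserve $\fq$. By \eqref{pi}, this holds on the whole leaf if it holds at one point. In case (R), the values of $\sigma_1$, $\sigma_2$ and $T$ at $z=\infty$ are then constant on the leaf. Let $\bar\fw$ and $\bar\fl_i$ be the images of $\fw_\infty$ and $\fl_{i,\infty}\cap\fq$ in the finite dimensional space $\bar\fq=\fq/\fq^\perp$. They are Lagrangian. Put
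\[
\bar E(x)=\frac{\bar\fw\cap(\bar\fl_1+\bar\fl_2)}{\bar\fw\cap\bar\fl_1+\bar\fw\cap\bar\fl_2}.
\]

\begin{thm}\label{reduce}
Suppose that $\sigma_1$ and $\sigma_2$ preserve $\fq$. In case \textup{(R)}, suppose also that $T(\infty)$ is semisimple. Then at a generic point $E_\infty(x)\simeq\bar E(x)$, so $\delta(S)=\dim\bar E(x)$.
\end{thm}

\begin{proof}
We omit the subscript $\infty$. Reduction modulo $\fq^\perp$ defines a map
\[
\rho:E\longrightarrow\bar\fw/(\bar\fw\cap\bar\fl_1+\bar\fw\cap\bar\fl_2).
\]
Its kernel $E^1$ consists of the classes which have a representative in $\fq^\perp$. Let $E^0\subset E$ consist of the classes of the elements $l_2'-l_1'\in\fw$ with $l_i'\in\fl_i\cap\fq$. Then $\rho(E^0)=\bar E$.

The pairing of $w\in E$ with such a class is $\la w,l_1'\ra$. The image of $l_1'$ in $\bar\fq$ runs over $\bar\fl_1\cap(\bar\fw+\bar\fl_2)$, whose orthogonal is $\bar\fl_1+\bar\fw\cap\bar\fl_2$. It follows that $(E^0)^\perp=E^1$. We will show that $E^1$ is orthogonal to all of $E$. Then $E^1=0$ and $E^0=E$ by nondegeneracy, and the theorem follows.

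Take $v,v'\in N_x$ as in \eqref{dec}, with $l_2-l_1\in\fq^\perp$ at infinity. We have $(1-T)l_2=(1-\sigma_1)(l_2-l_1)$, and similarly for $l_2'$. So
\begin{equation}\label{small}
(1-T)l_2\in\fq^\perp,\qquad(1-T)l_2'\in\fw+\sigma_1\fw\subset\fq .
\end{equation}
We may therefore replace $l_1$ by $l_2$ in \eqref{res}. Put $U=\ad l_2$ and $U'=\ad l_2'$. It remains to prove, for each pole $p$ of $\omega$, that
\begin{equation}\label{goal}
\Res_p\tr\bigl(U(U'-TU'T^{-1})\bigr)\omega=0 .
\end{equation}
Note that $\nabla+U=\partial-\ad w_2$ and $\nabla'+U'=\partial'-\ad w_2'$, with $w_2,w_2'\in\fq$.

\emph{Case} (T). Put $L_0=\fq_p$ and $L_{j+1}=[\fq_p^\perp,L_j]+t\fq_p$. These lattices decrease to $t\fq_p$ and generate a chain $\cC$. It is preserved by $T$, $\partial$, $\partial'$ and $\ad\fq_p$, and $\ad\fq_p^\perp\subset\Rad\cC$. By \eqref{small}, $[U,T]\in\Rad\cC$. Since $\omega=\pm dt/t$, Lemma \ref{pole} with $Z=T$ and $Q=T^{-1}$ gives \eqref{goal}.

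\emph{Case} (R). Now $\omega=-dt/t^2$. Put $L=\g[[t]]$. By Hensel's lemma, $L=\bigoplus_aL_a$, where $a\in k_0$ runs over the eigenvalues of $T(\infty)$, and $T-a$ is nilpotent on $L_a/tL_a$. The corresponding decomposition of $V$ is preserved by $\nabla$ and $\nabla'$.

The map $A\mapsto A-TAT^{-1}$ respects the block decomposition of $\End V$, and it is invertible on the off-diagonal part of $\End L$. By \eqref{small},
\[
U-TUT^{-1}\in t^2\End L,\qquad U'-TU'T^{-1}\in t\End L .
\]
So the off-diagonal parts of $U$ and $U'$ lie in $t^2\End L$ and $t\End L$. They do not contribute to \eqref{goal}. After we discard them, $\nabla+U$ and $\nabla'+U'$ still preserve $L$.

Since $T(\infty)$ is semisimple, there is a block diagonal $Z\in\End L$ such that $T=a(1+tZ)$ on $L_a$. It commutes with $\nabla$ and $\nabla'$. For block diagonal $A$ we have
\[
A-TAT^{-1}=t\,[A,Z]\,(1+tZ)^{-1}.
\]
In particular $[U,Z]\in t\End L$. Now \eqref{goal} follows from Lemma \ref{pole}, applied to the chain generated by $L$ with $Q=(1+tZ)^{-1}$.
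\end{proof}

\subsection{The three families of chains}
In the standard trigonometric case, we call $\sigma\in Y$ \emph{quasi-split} if it maps $\fb_+$ to $\fb_-$ and the induced map $\theta:\h\to\h$ is an involution. This includes the involutions given by affine Satake diagrams without black nodes \cite{Ko}, in particular the Cartan involution. It also includes the diagonal boundaries of \cite{Sch2}. The property is constant on leaves. It is preserved under conjugation by any rational loop $g(z)$ which lies in the Iwahori subgroups at $0$ and $\infty$, such as a product of XXZ Lax matrices.

In the rational case, suppose that $\sigma_1$ and $\sigma_2$ preserve $\g[[t]]$. Then
\[
(\sigma_ia)(t)=\bigl(1+2t\ad X_i+O(t^2)\bigr)\theta_i\,a(-t),
\]
where $\theta_i$ is an involution of $\g$ with eigenspace decomposition $\g=\fk_i\oplus\fp_i$, and $X_i\in\fk_i$. Put
\[
\fm=\fk_1\cap\fk_2,\qquad\mu(x)=\kappa(X_2-X_1,\,\cdot\,)\in\fm^* .
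\]
Thus $\fm$ is the common symmetry algebra of the two boundaries. Conjugating $\sigma_2$ by $g(z)=1+\Sigma/z+\cdots$ adds $\kappa(\Sigma,\cdot)$ to $\mu$. So $\mu$ is the total spin, up to a constant.

\begin{thm}\label{liouville}
Let $S$ be a symplectic leaf.
\begin{enumerate}
\item For the elliptic $r$-matrix, the reflection Hamiltonians are Liouville integrable on $S$.
\item For the standard trigonometric $r$-matrix of any untwisted or twisted type, they are Liouville integrable on $S$ if $\sigma_1$ and $\sigma_2$ are quasi-split.
\item For Yang's $r$-matrix, suppose that $\sigma_1$ and $\sigma_2$ preserve $\g[[t]]$ and that $\theta_1\theta_2$ is semisimple. Then $\delta(S)$ is the dimension of the coadjoint orbit of $\mu(x)$ in $\fm^*$, for generic $x\in S$. In particular, the Hamiltonians are Liouville integrable whenever $\fm$ is abelian.
\end{enumerate}
\end{thm}

\begin{proof}
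Part (1) is contained in Theorem \ref{local}.

For (2), apply Theorem \ref{reduce} with $\fq=\fb_+\times\fb_-$. Then $\bar\fq=\h\oplus\h$, the subspace $\bar\fw$ is the antidiagonal, and $\bar\fl_i$ is the graph of an involution of $\h$. The exchange $e$ of the two summands preserves each $\bar\fl_i$, and $\bar\fw$ is its $(-1)$-eigenspace. If $w=l_2-l_1\in\bar\fw$, then
\[
2w=(1-e)l_2-(1-e)l_1\in\bar\fw\cap\bar\fl_2+\bar\fw\cap\bar\fl_1 .
\]
Hence $\bar E=0$.

For (3), we have $\bar\fq=\g\oplus t\g$, $\bar\fw=t\g$, and
\[
\bar\fl_i=\{y+t([X_i,y]+y'):\ y\in\fk_i,\ y'\in\fp_i\}.
\]
So $\bar\fw\cap\bar\fl_i=t\fp_i$. Since $\fp_1+\fp_2=\fm^\perp$, we obtain
\[
\bar E\simeq\bigl([X_2-X_1,\fm]+\fm^\perp\bigr)/\fm^\perp .
\]
Under the identification $\g/\fm^\perp=\fm^*$, this is the tangent space to the coadjoint orbit of $\mu(x)$.
\end{proof}

\begin{remark}
The phase space of a chain is often presented as a symplectic leaf $\mathcal S$ of the loop group, with $T_g\mathcal S=\LL\cap(\fw+g\fw)$. Let $\sigma$ solve the reflection equation, and suppose that $g\in\mathcal S$ normalizes $\fw_\infty$. Suppose also that whenever $p\in X^\circ$ is a pole of $g$, the loop $g$ is regular at $\iota p$ and $\sigma$ is regular at $p$ and $\iota p$. Checking one place at a time, we get
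\[
g\fw\subset\fw+g\fl_\sigma,\qquad\fl_\sigma\cap(g^{-1}\fw+\fw)\subset\fw .
\]
The first inclusion shows that the Poisson map $g\mapsto g\sigma g^{-1}$ sends $T_g\mathcal S$ into the tangent space of a leaf, and hence onto it. The second shows that it is injective on $T_g\mathcal S$. So the map is a local symplectomorphism onto an open part of a leaf, and our theorems apply to $\mathcal S$ itself.
\end{remark}

\section{The relation to characteristic systems}\label{S6}

Class functions on a group are a special case of reflection Hamiltonians. Given $(\LL,\fw)$, let $\LL^\iota$ be $\LL$ with the action of $F$ twisted by $\iota$. Put $\tilde\LL=\LL\oplus\LL^\iota$, let $s$ be the involution exchanging the summands, and put $\tilde\fw=\fw\oplus s\fw$. These data satisfy the assumptions of Section \ref{S1}. Since $s$ preserves $\tilde\LL$ and $\tilde\fw$, the tensor \eqref{pi} vanishes at $s$.

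For $g\in\Aut_F\LL$, put $\sigma_g=(g,1)s(g,1)^{-1}$. The map $g\mapsto\sigma_g$ identifies the Poisson tensor $r^R-r^L$ with \eqref{pi}, up to normalization. By \eqref{leaf}, the leaf through $g$ has tangent space $\LL\cap(\fw+g\fw)$. At the point $(s,\sigma_g)$ the monodromy is $T=(g^{-1},g)$. A derivation kills its characteristic polynomial exactly when it kills that of $g$. So Theorems \ref{super} and \ref{liouville} give the following.

\begin{cor}\label{closed}
Class functions, possibly twisted by a diagram automorphism, are superintegrable on every symplectic leaf in each of the cases \textup{(R)}, \textup{(T)}, \textup{(E)}, \textup{(F)}. Untwisted class functions are Liouville integrable on:
\begin{itemize}
\item every elliptic leaf;
\item every standard trigonometric leaf whose points lie in the Iwahori subgroups at $0$ and $\infty$;
\item every rational leaf on which $g(\infty)$ is defined and regular semisimple.
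\end{itemize}
\end{cor}

In finite dimensions, by contrast, Liouville integrability is confined to small leaves, as expected in \cite{RS}.

\begin{prop}
In case \textup{(F)}, on a group or on a symmetric space, a Liouville integrable leaf has dimension at most $2\rk\g$. If $\g$ is simple and different from $\mathfrak{sl}_2$, the generic leaves of the group are not Liouville integrable, for any Belavin--Drinfeld structure.
\end{prop}

\begin{proof}
A component of $\Aut\g$ carries at most $\rk\g$ independent class functions. This gives the first statement.

The leaf through $g\in G$ has codimension $\dim(\fw\cap\Ad_{(g,g)}\fw)$. The function $d\mapsto\dim(\fw\cap\Ad_d\fw)$ on $G\times G$ is invariant under right multiplication by the Lie group of $\fw$. The product of the diagonal with this group contains an open set. So the generic codimension is the minimum of this function.

Write $\fw=\fw_+\oplus\fw_0\oplus\fw_-$ according to the triangular decomposition. Here $\fw_0\subset\h\oplus\h$ has dimension $\rk\g$. The subspace $\fw_+\subset\fn_+\oplus\fn_+$ is the graph of a map from the first summand to the second, and $\fw_-\subset\fn_-\oplus\fn_-$ is the graph of a map from the second summand to the first.

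Take $d=(h\dot w_0,\dot w_0)$, where $\dot w_0$ represents the longest element of the Weyl group and $h$ lies in the maximal torus. Then $\Ad_d\fw$ has a decomposition of the same kind, with the directions of both graphs reversed. So the intersections in $\fn_\pm\oplus\fn_\pm$ are the fixed spaces of operators $\Ad_h^{\pm1}\circ\gamma_\pm$ on $\fn_\pm$, with $\gamma_\pm$ independent of $h$. They are zero when $\alpha(h)$ is small for all positive roots $\alpha$. Hence generic leaves have dimension at least $\dim\g-\rk\g$, which exceeds $2\rk\g$ unless $\g=\mathfrak{sl}_2$.
\end{proof}

\section{Conclusion}

Theorems \ref{local} and \ref{super} hold on all leaves. We have evaluated the remaining local term $E_\infty$ only under the hypotheses of Theorem \ref{reduce}. The following questions are not answered here.

\begin{itemize}
\item \emph{Find a closed formula for the defect on the remaining leaves.} These are the trigonometric leaves on which the two involutions preserve no common $\fq$, and the rational leaves on which an involution has a pole at infinity or $T(\infty)$ is not semisimple.
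\item \emph{Construct angle variables.} For $SL_2$ this was done in \cite{Sch2}. On a general leaf one has to allow singular and non-reduced spectral curves.
\item \emph{Prove the quantum analogue of Theorem \ref{liouville}.} We expect that, for generic parameters, the boundary transfer matrices have no degeneracies other than those which come from infinity.
\end{itemize}

\end{document}
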